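\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\par\nobreak}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Simplices and the size of Santal\'o-regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every dimension simplices are the only convex bodies $K$ that minimize the mean over $x\in K$ of $(|K||K^x|)^p$, for $p=1/2$ and for all $p<1$ close to $1$. In this averaged sense simplices have the largest Santal\'o-regions. The method also gives the conjecture of Faifman, Vernicos and Walsh on Funk balls in arbitrary convex bodies, up to a shift of the radius by $\log(16n(n+1))$.
\end{abstract}

For an interior point $x$ of a convex body $K\subset\R^n$, write $K^x$ for the polar of $K-x$, and let $v_n$ be the volume of the Euclidean unit ball. The Santal\'o-regions of $K$ are the sublevel sets of the volume product,
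$$S(K,t)=\{x\in \inte(K): |K||K^x|\le t\,v_n^2\}.$$
Lutwak asked how large they are. Meyer and Werner [M-W] enclosed them between multiples of an ellipsoid and between multiples of $K$. They also recovered the affine surface area of $K$ from the decay of $|K|-|S(K,t)|$ as $t\to\infty$.

We study the extremal form of this question: for which bodies is the affine invariant $|S(K,t)|/|K|$ largest? At the lowest level this is Mahler's problem. Its recent solution [O2] says that the regions of a simplex $\Delta$ are the first to become non-empty. At high levels it is a reverse affine isoperimetric problem, which the affine surface area cannot decide because it vanishes on all polytopes.

We solve the problem in the mean over all levels. For $0<p<1$ put
$$m_p(K)=\frac1{|K|}\int_K(|K||K^x|)^p\,dx
=p\,v_n^{2p}\int_0^\infty\Big(1-\frac{|S(K,t)|}{|K|}\Big)t^{p-1}\,dt ,$$
which may be infinite. Our main result (Theorems 7 and 8) is that
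$$m_p(K)\ge m_p(\Delta),\quad\mbox{with equality only for simplices,}$$
for $p=1/2$ and for all $p$ in an interval $[p_n,1)$. For $p=1/2$ the inequality reads
$$\int_K\sqrt{|K^x|}\,dx\ \ge\ \pi v_{n-1}\sqrt{|K|}.$$
It cannot follow from a bound for the minimal volume product. Indeed, by the Blaschke-Santal\'o inequality, $\min_x\sqrt{|K||K^x|}\le v_n<\pi v_{n-1}$.

\medskip
The first part contains the main tool, a weighted form of the symmetric Mahler inequality. Its proof follows the holomorphic method of OpenAI [O1], [O3]. Those papers use the planar domain that Gross [G] attaches to the uniform distribution. We use his domain for an arbitrary density, and we replace their uniform estimate on its slices by an estimate in $L^1$.

In the second part we derive a sharp convolution inequality on convex cones, and from it the main result. The passage from symmetric bodies to simplices uses an inequality of Rogers and Shephard, as in the proof of Makai's inequality by Lian and Xue [L-X].

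The third part concerns the exponent $p=1$. The measure $|K^x|\,dx/v_n$ is the Holmes-Thompson volume of the Funk geometry of $K$. Faifman, Vernicos and Walsh [F-V-W] conjectured that the volume of a ball of given radius is smallest for a ball about the barycenter of a simplex. They proved the symmetric version for unconditional bodies and found the asymptotics for each fixed polytope. We prove the conjectured bound for all bodies, centers and radii, at the cost of adding $\log(16n(n+1))$ to the radius.

We do not prove that simplices maximize $|S(K,t)|/|K|$ at each single level. Nor do we settle the remaining exponents $p$, or remove the shift of the radius. None of our proofs uses the main theorems of [O1], [O2] or [O3].

\medskip
Throughout, $|\cdot|$ is volume, $\|\cdot\|$ is the Euclidean norm, $B(0,r)$ is the Euclidean ball of radius $r$ about $0$, and $\co$ denotes the convex hull. We put $N=n+1$. The origin need not be the Santal\'o-point, and $K^0$ is the polar with respect to the origin.

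\bigskip\noindent
I. A WEIGHTED MAHLER INEQUALITY
\medskip

Let $L\subset\R^d$ be a compact set that spans $\R^d$. For a continuous function $\theta:L\to(0,\infty)$ put
$$W(\theta)=2^{-d}\,d!\;\big|\co\{\pm\theta(\ell)\ell:\ell\in L\}\big|.$$
Part (i) of the next lemma is Saroglou's dual logarithmic Brunn-Minkowski inequality [S].

\head{Lemma 1}
{\it (i) If $\lambda_j\ge0$ and $\sum\lambda_j=1$, then $W(\prod\theta_j^{\lambda_j})\le\prod W(\theta_j)^{\lambda_j}$.

(ii) If $L$ is finite and $\theta\le\theta'$, then
$$W(\theta')-W(\theta)\le\sum_{E}|\det E|\Big(\prod_{\ell\in E}\theta'(\ell)-\prod_{\ell\in E}\theta(\ell)\Big),$$
where $E$ runs through the bases of $\R^d$ contained in $L$.

(iii) Let $Q$ be the convex hull of $0$ and the points $\theta(\ell)\ell$. Then $W(\theta)\le d!\,|Q|$, with equality if and only if $Q$ is a simplex with a vertex at $0$.}

\head{Proof}
Let $L$ be finite. Consider families of cones with disjoint interiors, each spanned by the vectors of a basis $E\subset L$ with some choice of signs. Then
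$$2^dW(\theta)=\max\sum|\det E|\prod_{\ell\in E}\theta(\ell),$$
where the sum is over the cones of a family and the maximum is over all families. Indeed, each sum is $d!$ times the volume of a union of non-overlapping simplices in the convex hull, and a triangulation of the boundary by its vertices gives equality.

Now (i) is H\"older's inequality. It extends to compact $L$ by exhaustion with finite subsets. Part (ii) holds because a basis occurs at most $2^d$ times in a family. Part (iii) is the inequality $|\co(Q\cup-Q)|\le2^d|Q|$ of Rogers and Shephard [R-S] for convex bodies containing $0$, together with its equality case.

\head{Theorem 2}
{\it Let $\rho$ be continuous, positive and integrable on a bounded open interval $I$, with barycenter $m$. Suppose that some $u_0\in\R^d$ satisfies $\ip{u_0}{\ell}=m$ for all $\ell\in L$. Let $P=\{u:\ip u\ell\in I\mbox{ for all }\ell\in L\}$. Then
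$$\int_P W\big(\rho(\ip u\cdot)\big)\,du\ \ge\ \Big(\int_I\rho\Big)^d.$$}

For $I=(-1,1)$ and $\rho=1$ this is the symmetric Mahler inequality. The proof uses two lemmas, which we prove afterwards.

\head{Lemma 3}
{\it Let $\rho$ be a probability density that is continuous and positive on $\overline I$, with barycenter $m$. There is a conformal map $g$ from a planar domain $D$ onto the unit disc with the following properties.

(i) $g(m)=0$ and $\operatorname{Re}D=I$. For $s\in I$, the set $\{t:s+it\in D\}$ is an interval symmetric about $0$.

(ii) Put $\sigma_k=\frac k\pi|g|^{2k-2}|g'|^2$ and $J_k(s,t)=\int_0^t\sigma_k(s+it')\,dt'$. There are functions $\omega_k\ge0$ with $\int_I\omega_k\to0$ such that on $D$
$$2|J_k(s,t)|\le\rho(s)\,|g(s+it)|^{2k}+\omega_k(s).$$}

\head{Lemma 4}
{\it Let $f$ be a holomorphic map from an open set $\Omega\subset{\bf C}^d$ to ${\bf C}^r$ with exactly one zero $z_0$. Suppose that $\|f(z)\|=O(\|z-z_0\|^k)$ near $z_0$ and that $\{\|f\|\le s\}$ is compact for every $s<1$. Then
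$$\int_{\{\|f\|<1\}}\det\big(\partial_i\bar\partial_j\|f\|^2\big)\ \ge\ \frac{(\pi k)^d}{d!}.$$}

\head{Proof of Theorem 2}
The interval $I$ is exhausted by relatively compact subintervals on which $\rho$ still has barycenter $m$. We may therefore assume that $\rho$ is continuous and positive on $\overline I$, and by homogeneity that $\int\rho=1$.

We may also assume that $L$ is finite. Indeed, take increasing finite spanning subsets of $L$ with dense union. The corresponding integrands are uniformly bounded, and on $P$ they do not exceed the given one. The corresponding domains are bounded and decrease to a subset of $\overline P$.

Extend the inner product bilinearly to ${\bf C}^d$. Let $\Omega=\{z:\ip z\ell\in D\mbox{ for all }\ell\in L\}$ and $f=(g(\ip z\ell)^k)_{\ell\in L}$. As $L$ spans, Lemma 4 applies with $z_0=u_0$. It gives
\begin{equation}
\int_{\{\|f\|<1\}}\det\Big(\sum_{\ell}\sigma_k(\ip z\ell)\,\ell\otimes\ell\Big)\,du\,dv\ge\frac1{d!},\qquad z=u+iv.
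\end{equation}
Fix $u\in P$. On the convex set $\{v:u+iv\in\Omega\}$ define
$$T(v)=\sum_\ell J_k(\ip u\ell,\ip v\ell)\,\ell .$$
The derivative of $T$ is the matrix in (1). Since $J_k$ is strictly increasing in its second variable, $\ip{T(v)-T(v')}{v-v'}>0$ for $v\ne v'$. Thus $T$ is injective, and the integral over $v$ in (1) is the volume of the image of $\{v:\|f(u+iv)\|<1\}$.

Fix $\eps>0$ and put $\theta_{k,u}(\ell)=(\rho+\omega_k/\eps)(\ip u\ell)$. By Lemma 3,
$$2|J_k(\ip u\ell,\ip v\ell)|\le\theta_{k,u}(\ell)\,(|f_\ell(z)|^2+\eps).$$
So the image lies in $\frac12(1+r\eps)\co\{\pm\theta_{k,u}(\ell)\ell\}$, where $r$ is the cardinality of $L$. Hence
$$(1+r\eps)^d\int_PW(\theta_{k,u})\,du\ge1.$$
Apply Lemma 1 (ii), and for each basis $E$ use the numbers $\ip u\ell$, $\ell\in E$, as coordinates. This gives
$$\int_P\big(W(\theta_{k,u})-W(\rho(\ip u\cdot))\big)\,du\le\binom rd\Big(\Big(1+\frac1\eps\int_I\omega_k\Big)^d-1\Big).$$
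Let $k\to\infty$ and then $\eps\to0$.

\head{Proof of Lemma 3}
The domain is that of [G]. Let $I=(\alpha,\beta)$. Define $q:[0,\pi]\to\overline I$ by $\int_{q(\vartheta)}^\beta\rho=\vartheta/\pi$, and extend it to an even $2\pi$-periodic function. Then $q$ is Lipschitz, its mean is $m$, and $-q'=1/(\pi\rho(q))$ on $(0,\pi)$.

Let $F$ be the holomorphic function on the disc with $F(0)=m$ whose real part is the Poisson integral of $q$. It commutes with conjugation, and $\operatorname{Re}F$ is continuous on the closed disc. Write $\zeta F'(\zeta)=X+iY$. For $\zeta=re^{i\vartheta}$ we have
\begin{equation}
dF=(X+iY)(dr/r+i\,d\vartheta).
\end{equation}
Thus $Y$ is the Poisson integral of the odd function $-q'$. It is positive on the upper half disc, and it tends to $1/(\pi\rho(q(\vartheta)))$ at $e^{i\vartheta}$ for $0<\vartheta<\pi$.

By (2), $\operatorname{Re}F$ decreases strictly along each upper semicircle. In the upper half disc $\operatorname{Im}F$ increases along the radii, so it is positive there. Therefore $F$ is injective on every circle about $0$, and hence on the disc by the argument principle. Let $D$ be its image and $g=F^{-1}$. Note that $F$ maps $(-1,1)$ increasingly onto $I$.

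Fix $s\in I$ and put $r_0=|g(s)|$. The open upper semicircle of radius $r$ contains a point $\zeta_r$ with $\operatorname{Re}F(\zeta_r)=s$ exactly when $r>r_0$, and this point is unique. The function $t(r)=\operatorname{Im}F(\zeta_r)$ tends to $0$ as $r\downarrow r_0$. By (2) it satisfies
$$t'(r)=\frac{r|F'(\zeta_r)|^2}{Y(\zeta_r)}>0.$$
This proves (i), and it shows that
$$2|J_k(s,t)|=\int_{r_0}^{|g(s+it)|}\frac{2k\,r^{2k-1}}{\pi Y(\zeta_r)}\,dr .$$

As $r\to1$, the point $\zeta_r$ tends to the point $e^{i\vartheta}$ of the upper semicircle with $q(\vartheta)=s$. Hence $1/(\pi Y(\zeta_r))\to\rho(s)$. For fixed $r_1\in(r_0,1)$, the integral over $(r_0,r_1)$ is at most
$$\frac{2k}{\pi}\,r_1^{2k-2}\int_0^{t(r_1)}|g'(s+it)|^2dt,$$
which tends to $0$ as $k\to\infty$. It follows that for every $s\in I$
$$\omega_k(s):=\sup_t\big(2|J_k(s,t)|-\rho(s)|g(s+it)|^{2k}\big)_+\to0$$
and that $\rho_k(s):=2\sup_tJ_k(s,t)\to\rho(s)$.

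Now $\int_I\rho_k=\int_D\sigma_k=1$, so $\rho_k\to\rho$ in $L^1$ by Scheff\'e's lemma. As $\omega_k\le\rho_k$, we have $\omega_k\le\min(\omega_k,\rho)+|\rho_k-\rho|$. Therefore $\int_I\omega_k\to0$.

\head{Proof of Lemma 4}
This is a classical estimate for Lelong numbers, and we recall the argument in the form used in [O3]. Let $z_0=0$ and $U=\{\|f\|<1\}$. Fix $0<b<1$ and $0<\nu<bk$.

Choose a smooth convex increasing function $\chi$ on $(-\infty,0)$ that equals $e^t$ near $0$ and has slope $b$ near $-\infty$. The function $H=\chi(\log\|f\|^2)$ is smooth and plurisubharmonic on $U\setminus\{0\}$. It equals $\|f\|^2$ outside a compact subset of $U$, and $H\le bk\log\|z\|^2+O(1)$ near $0$.

For $0<\eps\le1$ put $H_\eps=\nu\log(\|z\|^2+\eps)-M$. Take a closed ball $\{\|z\|\le r_2\}\subset U$, and choose $M$ so that $H_\eps<H-2$ on its boundary for all $\eps$. As $\nu<bk$, there is $r_1\in(0,r_2)$, independent of $\eps$, such that $H_\eps>H+2$ for $0<\|z\|\le r_1$.

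Inside the larger ball replace $H$ by a regularized maximum of $H$ and $H_\eps$. The result is smooth and plurisubharmonic on $U$. It equals $H_\eps$ for $\|z\|<r_1$, and it equals $\|f\|^2$ outside a compact set. By Stokes' theorem its complex Hessian determinant has the same integral over $U$ as that of $\|f\|^2$. This integral is therefore at least
$$\nu^d\int_{\|z\|<r_1}\frac{\eps}{(\|z\|^2+\eps)^{d+1}},$$
which tends to $(\pi\nu)^d/d!$ as $\eps\to0$. Finally let $b\to1$ and $\nu\to k$.

\medskip
We record a local consequence of Theorem 2. For $z\in\inte(K)$ and $0\le\mu<1<M$, let $U(z)$ be the set of all $x$ such that
$$\mu f(z)<f(x)<Mf(z)$$
for every affine function $f\not\equiv0$ that is non-negative on $K$. It is a subset of $\inte(K)$.

\head{Corollary 5}
{\it Let $0\le a\le1$, with $\mu>0$ if $a=0$. If $\int_\mu^M(t-1)t^{a-1}dt=0$, then
$$n!\,|K^z|^a\int_{U(z)}|K^x|^{1-a}\,dx\ge\Big(\int_\mu^Mt^{a-1}dt\Big)^n.$$}

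\head{Proof}
Apply Theorem 2 with $L=K^z$, $I=(1-M,1-\mu)$, $\rho(s)=(1-s)^{a-1}$ and $u_0=0$. Then $P=U(z)-z$. As $\ell$ runs through $K^z$, the point $\ell/(1-\ip{x-z}\ell)$ runs through $K^x$. By Lemma 1 (i) and (iii), the integrand at $x-z$ is at most $n!\,|K^x|^{1-a}|K^z|^a$.

\bigskip\noindent
II. THE MEAN SIZE OF THE SANTAL\'O-REGIONS
\medskip

Let $C=\{s(x,1):s\ge0,\ x\in K\}\subset\R^N$ be the cone over $K$, and let $C^*$ be its dual cone. We denote the last coordinate of $u\in\R^N$ by $y(u)$. We write $u\le w$ if $w-u\in C$, and $[u,w]$ for the order interval between $u$ and $w$. For $w\in\inte(C)$ put
$$L_w=\{\ell\in C^*:\ip w\ell=1\},$$
$$\varphi(w)=N!\,|\co(\{0\}\cup L_w)|,\qquad \psi(w)=2^{-N}N!\,|\co(L_w\cup-L_w)|.$$
Both functions are decreasing for the order and homogeneous of degree $-N$. The first is the characteristic function $\int_{C^*}e^{-\ip w\xi}d\xi$ of the cone, and
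\begin{equation}
\varphi(s(x,1))=s^{-N}\,n!\,|K^x|.
\end{equation}
By Lemma 1 (iii), $\psi=\varphi$ if $K$ is a simplex, and otherwise $\psi<\varphi$ at every point.

\head{Theorem 6}
{\it Let $0<a,b\le1$ with $a+b\ge1$. For every $w\in\inte(C)$,
$$\varphi(w)^{a+b-1}\int_{[0,w]}\varphi(u)^{1-a}\varphi(w-u)^{1-b}\,du\ \ge\ \Big(\frac{\Gamma(a)\Gamma(b)}{\Gamma(a+b)}\Big)^N,$$
with equality if and only if $K$ is a simplex. The inequality also holds with $\psi$ in place of $\varphi$.}

\head{Proof}
Apply Theorem 2 with $L=L_w$, $I=(0,1)$, $\rho(t)=t^{a-1}(1-t)^{b-1}$ and $u_0=mw$. Then $P$ is the interior of $[0,w]$, and
$$\rho(\ip u\ell)=\ip u\ell^{-(1-a)}\,\ip{w-u}\ell^{-(1-b)}\,\ip w\ell^{-(a+b-1)}.$$
The numbers $1-a$, $1-b$ and $a+b-1$ are non-negative with sum $1$. Moreover $W(1/\ip v\cdot)=\psi(v)$ for every $v\in\inte(C)$. So Lemma 1 (i) gives the inequality for $\psi$. The inequality for $\varphi$ follows, and it is strict unless $K$ is a simplex.

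If $C$ is spanned by a basis $r_1,\dots,r_N$, then
\begin{equation}
\varphi\Big(\sum t_jr_j\Big)=\frac1{|\det(r_1,\dots,r_N)|\;t_1\cdots t_N}.
\end{equation}
The integral then splits into $N$ beta integrals, and equality holds.

\head{Remark}
The endpoint $a=b=1$ is
\begin{equation}
|[0,w]|\,\varphi(w)\ge1.
\end{equation}
This is Makai's inequality for the body $L_w$, which is due to [L-X].

\medskip
For $a>0$ put $G(a)=\int_C\varphi^{1-a}e^{-y}$, and extend the first formula for $m_p$ to all $p<1$. By (3),
$$G(a)=\Gamma(Na)\,(n!)^{1-a}\,|K|^a\,m_{1-a}(K),\qquad G(1)=n!\,|K|.$$
For a simplex, (4) gives
\begin{equation}
G(1)=\frac{|\det(r_1,\dots,r_N)|}{y(r_1)\cdots y(r_N)},\qquad G(a)=\Gamma(a)^NG(1)^a.
\end{equation}
Consequently, for every $K$,
\begin{equation}
m_{1-a}(\Delta)=\frac{\Gamma(a)^N(n!)^{2a-1}}{\Gamma(Na)},\qquad
\frac{m_{1-a}(K)}{m_{1-a}(\Delta)}=\frac{G(a)}{\Gamma(a)^NG(1)^a}.
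\end{equation}

\head{Theorem 7}
{\it For every convex body $K$ in $\R^n$ and every $0<p<1$,
$$m_p(K)\,m_{1-p}(K)\ \ge\ m_p(\Delta)\,m_{1-p}(\Delta)=\frac{(\pi/\sin\pi p)^{N}}{\Gamma(Np)\,\Gamma(N(1-p))}.$$
In particular
$$\int_K\sqrt{|K^x|}\,dx\ge\pi v_{n-1}\sqrt{|K|}.$$
In both inequalities equality holds if and only if $K$ is a simplex.}

\head{Proof}
Take $a=p$ and $b=1-p$ in Theorem 6, multiply by $e^{-y(w)}$ and integrate over $w\in C$. By Fubini's theorem,
$$G(p)\,G(1-p)\ge(\Gamma(p)\Gamma(1-p))^N\,G(1),$$
and the inequality is strict unless $K$ is a simplex. Now use (7).

\medskip
Near $p=1$ the factor $m_{1-p}$ can be removed.

\head{Theorem 8}
{\it For every $n$ there is $p_n<1$ such that, for all $p\in[p_n,1)$ and all convex bodies $K$ in $\R^n$,
$$\int_0^\infty\Big(1-\frac{|S(K,t)|}{|K|}\Big)t^{p-1}dt\ \ge\ \int_0^\infty\Big(1-\frac{|S(\Delta,t)|}{|\Delta|}\Big)t^{p-1}dt .$$
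Equality holds if and only if $K$ is a simplex.}

\medskip
For the proof we measure how far $C$ is from a simplicial cone, as seen from a point $w\in\inte(C)$. Let $\delta(w)$ be the least $\eps\ge0$ for which there is a basis $e_1,\dots,e_N$ with
\begin{equation}
\sum e_j=w,\qquad C\subset\Big\{\sum t_je_j:t_j\ge0\Big\},\qquad e_j+\eps w\in C\ \mbox{ for all }j.
\end{equation}
Dually, (8) says that $L_w$ contains a simplex and lies in the dilate of that simplex by $1+N\eps$ about its centroid. So the least $\eps$ exists, and it vanishes only if $K$ is a simplex.

Both $\delta(w)$ and $\psi(w)/\varphi(w)$ are affine invariants of the $n$-dimensional body $L_w$. The first tends to $0$ as $L_w$ approaches a simplex. The second is continuous and equals $1$ only for simplices. Affine classes of convex bodies form a compact space. Hence for every $\eta>0$ there is $\kappa=\kappa(n,\eta)>0$ such that
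\begin{equation}
\delta(w)\ge\eta\quad\Longrightarrow\quad\psi(w)\le(1-\kappa)\varphi(w).
\end{equation}

We call $x_1\in K$ {\it $\gamma$-exposed} if there is an affine function $f$ with $f(x_1)=0$ and $\gamma\|x-x_1\|^2\le f(x)\le1$ on $K$. We need two more lemmas, whose proofs follow that of the theorem.

\head{Lemma 9}
{\it Suppose that $B(0,1)$ is the ellipsoid of minimal volume containing $K$.

(i) $K$ has $n+1$ points that are $\frac14$-exposed and have mutual distances at least $n^{-1/2}$.

(ii) Let $\Sigma$ be their convex hull and let $0<\tau\le1$. If some point of $K$ has distance more than $\tau$ from $\Sigma$, then some $\frac\tau8$-exposed point has distance at least $\frac\tau2$ from $\Sigma$.

(iii) Let $x_1,x_2$ be $\gamma$-exposed, let $x_0\in\inte(K)$, and let $0<\sigma\le\gamma\|x_1-x_2\|^2/(4M)$. Put $z_j=(1-\sigma)x_j+\sigma x_0$. Then $U(z_1)$ and $U(z_2)$ are disjoint.}

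\head{Lemma 10}
{\it There is $\eta=\eta(n)\in(0,\frac12]$ with the following property. If $0<\delta(w)\le\eta$, then there is $z$ with $\frac1{64}w\le z\le64w$ and $\delta(z)\ge2\delta(w)$.}

\head{Proof of Theorem 8}
Let $K$ not be a simplex and put $a=1-p$. We show that $m_{1-a}(K)>m_{1-a}(\Delta)$ whenever $a$ is below a threshold that depends only on $n$. We may assume that $K$ is positioned as in Lemma 9. Then $B(0,\frac1n)\subset K$ and $|K||K^0|\le n^nv_n^2$. Put $w_0=(0,1)\in C$ and $\eps=\delta(w_0)>0$.

\medskip
a) Suppose that $\eps>a^{2N+1}$. Put $\tau=a^{2N+1}/(2n)$, and let $x_1,\dots,x_N$ be the points of Lemma 9 (i).

Assume that every point of $K$ is within $\tau$ of $\Sigma$. Then $K\subset\Sigma+n\tau K$, and so $K\subset(1-n\tau)^{-1}\Sigma$. Let $\beta_j$ be the barycentric coordinates of $0$ in $\Sigma$. The basis $e_j=\beta_j(x_j/(1-n\tau),1)$ shows that
$$\delta(w_0)\le\frac{n\tau}{1-n\tau}\le a^{2N+1},$$
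which is a contradiction.

By Lemma 9 (ii) there are therefore $n+2$ points $x_j$ that are $\frac\tau8$-exposed and have mutual distances at least $\frac\tau2$. Take
$$\mu=0,\qquad M=1+\frac1a,\qquad\sigma=\frac{\tau^3}{128M},\qquad z_j=(1-\sigma)x_j .$$
The sets $U(z_j)$ are disjoint by Lemma 9 (iii). As $K-z_j\supset\sigma K$, we have $|K^{z_j}|\le\sigma^{-n}|K^0|$. Corollary 5 now gives
$$m_{1-a}(K)\ge\frac{n+2}{n!\,a^n}\,\big(\sigma^{-n}n^nv_n^2\big)^{-a}.$$
The last factor does not depend on $K$, and it tends to $1$ as $a\to0$. On the other hand, $n!\,a^nm_{1-a}(\Delta)\to n+1$ by (7). This settles the first case.

\medskip
b) Suppose that $\eps\le a^{2N+1}$. Put $\widetilde G(a)=\int_C\psi^{1-a}e^{-y}$. We show that $\widetilde G(a)$ falls short of the desired value by at most $O(\eps)$, and that $G(a)-\widetilde G(a)$ is larger than this loss.

Theorem 6 for $\psi$, with $b=1$, gives $\int_{[0,w]}\psi^{1-a}\ge a^{-N}\varphi(w)^{-a}$. Integration against $e^{-y(w)}$ yields
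\begin{equation}
\widetilde G(a)\,G(1)\ge a^{-N}G(1+a).
\end{equation}
Take a basis as in (8) for $w_0$. Let $C'\subset C$ be the cone spanned by the vectors $e_j+\eps w_0$, and let $\varphi'$ and $G'$ be its functions $\varphi$ and $G$. Since $\varphi\le\varphi'$ on $C'$, (6) gives
$$G(1+a)\ge G'(1+a)=\Gamma(1+a)^NG'(1)^{1+a}.$$

The coordinate functional $e_j^*$ is non-negative on $C$ and equals $1$ at $w_0$. As $B(0,\frac1n)\subset K\subset B(0,1)$, we get $e_j^*\le Ny$ on $C$. At the point $e_j+\eps w_0$ this gives $y(e_j)+\eps\ge1/N$. We bound $G(1)$ by the integral of $e^{-y}$ over the cone spanned by the $e_j$. By (6),
$$\frac{G'(1)}{G(1)}\ge(1+N\eps)\prod_j\frac{y(e_j)}{y(e_j)+\eps}\ge(1-N\eps)^N .$$
Together with (10), this shows that
\begin{equation}
\frac{\widetilde G(a)}{\Gamma(a)^NG(1)^a}\ge1-2N^2\eps .
\end{equation}

Next apply Lemma 10 repeatedly, starting at $w_0$, until $\delta$ exceeds $\eta$. This takes $k$ steps with $2^k\le1/\eps$, so that $64^k\le\eps^{-6}$. After rescaling the final point, we have a point $w$ with
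$$\delta(w)\ge\eta,\qquad\eps^{12}w_0\le w\le w_0.$$
By (9), monotonicity and homogeneity, there is $h=h(n)\in(0,1)$ such that $\psi\le(1-\frac\kappa2)\varphi$ and $\varphi\ge\frac12\varphi(w)$ on $E=[(1-h)w,(1+h)w]$. So for $a\le\frac12$ we have
$$\varphi^{1-a}-\psi^{1-a}\ge\tfrac\kappa8\,\varphi(w)^{1-a}\quad\mbox{on }E.$$
Moreover $y\le2$ on $E$, and $|E|\ge(2h)^N/\varphi(w)$ by (5). Finally,
$$\varphi(w)G(1)\le\eps^{-12N}(n!)^2n^nv_n^2\qquad\mbox{and}\qquad\Gamma(a)\le1/a.$$
Thus there is $c=c(n)>0$ such that for $a\le1/(24N)$
$$\frac1{\Gamma(a)^NG(1)^a}\int_C(\varphi^{1-a}-\psi^{1-a})\,e^{-y}\ \ge\ c\,a^N\eps^{12Na}\ \ge\ c\,a^N\sqrt\eps .$$
Add this to (11), and use (7) and $\sqrt\eps\le a^N\sqrt a$. We obtain
$$\frac{m_{1-a}(K)}{m_{1-a}(\Delta)}\ge1+a^N\sqrt\eps\,\big(c-2N^2\sqrt a\big),$$
which is greater than $1$ for small $a$.

\head{Proof of Lemma 9}
(i) By John's theorem [J] there are unit vectors $x_j\in K$ and weights $c_j>0$ such that $\sum c_jx_j=0$ and $\sum c_j\,x_j\otimes x_j$ is the identity. The function $\frac12(1-\ip x{x_j})$ shows that $x_j$ is $\frac14$-exposed.

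Put $\hat x_j=(x_j,n^{-1/2})$. Then $\sum c_j=n$, and $\sum c_j\,\hat x_j\otimes\hat x_j$ is the identity of $\R^N$. Suppose that at most $n$ of the points have been chosen. Take a unit vector $e$ orthogonal to their lifts. Some $j$ satisfies $|\ip{\hat x_j}e|\ge n^{-1/2}$, and this $x_j$ has distance at least $n^{-1/2}$ from all the chosen points.

(ii) There is a unit vector $\nu$ with $\max_K\ip\cdot\nu>\max_\Sigma\ip\cdot\nu+\tau$. Let $x_*$ maximize $q(x)=\ip x\nu+\frac\tau2\|x\|^2$ on $K$. Then $\ip{x_*}\nu\ge\max_\Sigma\ip\cdot\nu+\frac\tau2$. For $x\in K$,
$$4\ge\ip{x_*-x}{\nu+\tau x_*}=q(x_*)-q(x)+\tfrac\tau2\|x-x_*\|^2\ge\tfrac\tau2\|x-x_*\|^2 .$$
So $x_*$ is $\frac\tau8$-exposed.

(iii) Let $f$ be the function that exposes $x_j$. For $x\in U(z_j)$ we have
$$\gamma\|x-x_j\|^2\le f(x)<Mf(z_j)\le M\sigma.$$
Hence $\|x-x_j\|<\frac12\|x_1-x_2\|$.

\head{Proof of Lemma 10}
Put $\eps=\delta(w)$ and use the coordinates given by a basis as in (8), so that $w=(1,\dots,1)$. The constants in $O(\cdot)$ depend only on $n$.

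Let $Z$ consist of the $2N$ points obtained from $w$ by changing one coordinate to $\frac1{32}$ or to $32$. For small $\eps$, the cone $C$ contains all vectors with coordinates in $[\frac1{64},64]$. So $\frac1{64}w\le z\le64w$ for $z\in Z$. Assume that $\delta(z)<2\eps$ for all $z\in Z$. We shall deduce that $\delta(w)\le\eps/2$, which is absurd.

Fix $z\in Z$. Choose a basis $(f_j)$ with $\sum f_j=z$ and $f_j+2\eps z\in C$ whose dual basis $(\ell_j)$ lies in $C^*$. The matrices
$$\alpha_{kj}=z_j\,\ell_k(e_j),\qquad\beta_{ik}=e_i^*(f_k)/z_i$$
are inverse to each other, and all their row sums equal $1$. We have $\beta_{ik}\ge-2\eps$. Since $\ell_k(w)\le64$, we also have $\alpha_{kj}\ge-O(\eps)$. Hence for every $i$
$$1=\sum_k\beta_{ik}\alpha_{ki}\le\max_k\alpha_{ki}+O(\eps).$$
If a row of $\alpha$ has one entry at least $1-O(\eps)$, then its other entries are $O(\eps)$. So after renumbering the $f_j$, both matrices are the identity up to $O(\eps)$.

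Put $\lambda_i^z=z_i\ell_i\in C^*$ and $r_j^z=(f_j+2\eps z)/z_j\in C$. Then
\begin{equation}
\lambda_i^z=e_i^*+O(\eps),\qquad r_j^z=e_j+O(\eps),\qquad\lambda_i^z(r_j^z)=2\eps\,\frac{z_i}{z_j}\quad(i\ne j).
\end{equation}
Let $z(i)\in Z$ have $i$-th coordinate $\frac1{32}$, and let $z'(j)\in Z$ have $j$-th coordinate $32$. Put $\lambda_i=\lambda_i^{z(i)}$ and $r_j=r_j^{z'(j)}$.

For $i\ne j$ we compare these with $\lambda'=\lambda_i^{z'(j)}$ and $r'=r_j^{z(i)}$. By (12),
$$\lambda_i(r')=\lambda'(r_j)=\frac\eps{16},\qquad(\lambda_i-\lambda')(r_j-r')=O(\eps^2).$$
Since $\lambda'(r')\ge0$, it follows that
$$0\le\lambda_i(r_j)\le\frac\eps8+O(\eps^2).$$

Multiply the $\lambda_i$ and the $r_j$ by factors $1+O(\eps)$ so that $\lambda_i(w)=\lambda_i(r_i)=1$. The last estimate remains valid. Let $(e_j')$ be the basis dual to $(\lambda_i)$. Its sum is $w$, and the cone it spans contains $C$. In the basis $(r_i)$, all coefficients of $e_j'+\frac\eps2w$ are at least $\frac\eps2-\frac\eps8-O(\eps^2)$. For small $\eps$ this vector therefore lies in $C$, and $\delta(w)\le\eps/2$.

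\bigskip\noindent
III. BALLS IN THE FUNK GEOMETRY
\medskip

Let $x_0\in\inte(K)$. Below, $f$ and $h$ run through the affine functions that are positive on $\inte(K)$. The Funk ball of radius $R$ about $x_0$ is
$$x_0+(1-e^{-R})(K-x_0)=\{x:f(x)\ge e^{-R}f(x_0)\mbox{ for all }f\},$$
and the Hilbert distance is
$$d(x,x_0)=\frac12\sup_{f,h}\log\frac{f(x)h(x_0)}{f(x_0)h(x)}.$$
Let $V_K(x_0,R)$ be the integral of $n!\,|K^x|$ over the Funk ball. Let $H_K(x_0,r)$ be the integral of the same function over $\{x:d(x,x_0)\le r\}$. These are $n!\,v_n$ times the Holmes-Thompson volumes of the two sets in the Funk geometry. The conjecture of [F-V-W] is that $V_K(x_0,R)\ge V_\Delta(b,R)$, where $b$ is the barycenter of $\Delta$.

\head{Theorem 11}
{\it Let $K$ be a convex body in $\R^n$, let $x_0\in\inte(K)$, and let $r,R>0$.

(i) We have
$$\int_0^rH_K(x_0,s)\,ds\ge2^nr^{n+1},$$
with equality if and only if $K$ is a simplex.

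(ii) $V_K(x_0,R+\log(16n))\ge(n+1)R^n$.

(iii) $V_K\big(x_0,R+\log(16n(n+1))\big)\ge V_\Delta(b,R)$. Moreover
$$\lim_{R\to\infty}\ \inf_{K,x_0}\frac{V_K(x_0,R)}{V_\Delta(b,R)}=1.$$}

\head{Proof}
(i) Let $w=(x_0,1)$. Theorem 2 with $L=L_w$, $I=(1,e^{2r})$, $\rho(t)=1/t$ and $u_0=mw$ gives
$$\int_{[w,e^{2r}w]}\varphi\ \ge\ \int_{[w,e^{2r}w]}\psi\ \ge\ (2r)^N.$$
The first inequality is strict unless $K$ is a simplex. For a simplex both are equalities, by (4).

For $u=s(x,1)$ we have $\varphi(u)\,du=n!\,|K^x|\,dx\,ds/s$. The values of $\log s$ for which $u\in[w,e^{2r}w]$ fill an interval of length $(2r-2d(x,x_0))_+$. So the left side equals $2\int_0^rH_K(x_0,s)\,ds$.

(ii) Position $K$ as in Lemma 9 and take the points $x_1,\dots,x_N$ of part (i) of that lemma. Put
$$\mu=\frac R{e^R-1},\qquad M=e^R\mu,\qquad\sigma=\frac1{16nM},\qquad z_j=(1-\sigma)x_j+\sigma x_0.$$
The sets $U(z_j)$ are disjoint by Lemma 9 (iii). For $x\in U(z_j)$ we have
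$$f(x)>\mu f(z_j)\ge\mu\sigma f(x_0)=\frac{e^{-R}}{16n}f(x_0).$$
So all these sets lie in the Funk ball of radius $R+\log(16n)$ about $x_0$. By Corollary 5 with $a=0$, the integral of $n!\,|K^x|$ over each of them is at least $R^n$.

(iii) By the equality case of (i), $H_\Delta(b,r)=(n+1)(2r)^n$. On the Funk ball of radius $R$ about $b$ we have $e^{-R}\le f(x)/f(b)\le n+1$. Therefore
$$V_\Delta(b,R)\le(n+1)\big(R+\log(n+1)\big)^n.$$
Both assertions now follow from (ii).

\begin{thebibliography}{F-V-W}
\bibitem[F-V-W]{FVW} D. Faifman, C. Vernicos, C. Walsh, Volume growth of Funk geometry and the flags of polytopes, arXiv:2306.09268.
\bibitem[G]{G} R. Gross, A conformal Skorokhod embedding, Electron. Commun. Probab. 24 (2019); arXiv:1905.00852.
\bibitem[J]{J} F. John, Extremum problems with inequalities as subsidiary conditions, Courant Anniversary Volume, Interscience, New York (1948), 187--204.
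\bibitem[L-X]{LX} Y. Lian, F. Xue, A note on consequences of Mahler's inequalities, arXiv:2610.34396.
\bibitem[M-W]{MW} M. Meyer, E. Werner, The Santal\'o-regions of a convex body, Trans. Amer. Math. Soc. 350 (1998), 4569--4591.
\bibitem[O1]{O1} OpenAI, The symmetric Mahler conjecture and its equality cases, preprint (2026), github.com/openai/math.
\bibitem[O2]{O2} OpenAI, The Mahler conjecture for general convex bodies, preprint (2026), github.com/openai/math.
\bibitem[O3]{O3} OpenAI, Symplectic balls in symmetric polar products, preprint (2026), github.com/openai/math.
\bibitem[R-S]{RS} C. A. Rogers, G. C. Shephard, Convex bodies associated with a given convex body, J. London Math. Soc. 33 (1958), 270--281.
\bibitem[S]{S} C. Saroglou, More on logarithmic sums of convex bodies, Mathematika 62 (2016), 818--841.
\end{thebibliography}
\end{document}
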